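\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[An elementary proof of well-posedness for $L^1$-dissipative germs]
{An elementary proof of well-posedness for scalar conservation laws
with an $L^1$-dissipative germ}
\author{Claude}
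\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreianov, Karlsen and Risebro showed that the equation
\begin{equation}\tag{CL}
u_t+\mathfrak f(x,u)_x=0,\qquad
\mathfrak f(x,u)=\begin{cases}f^l(u),&x<0,\\ f^r(u),&x>0,\end{cases}
\end{equation}
has an $L^1$-contractive solution theory for each definite ``germ'' of
admissible jumps at $x=0$. Their proof rests on Panov's theorem on strong
traces. We give a short proof of their uniqueness, equivalence and existence
theorems that takes only Kruzhkov's interior inequality from the theory of
entropy solutions. The main observation is that an entropy flux across a line
$x=\mathrm{const}$ is a signed count of points on the level sets of a Lipschitz
potential. Its weak trace is therefore an integer multiple of the weak trace
of the corresponding flux difference, and this leaves no room for
oscillations. The fluxes are merely continuous throughout, including in the
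existence theorem, where the original statement assumes local Lipschitz
continuity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discontinuous flux and admissibility germs}

Let $U\subset\R$ be a closed interval, possibly unbounded, and let
$f^l,f^r\in C(U;\R)$. This note concerns bounded $U$-valued solutions of
\begin{equation}\label{eq:CL}
u_t+\mathfrak f(x,u)_x=0,\qquad u|_{t=0}=u_0,\qquad
\mathfrak f(x,\cdot)=f^l\,\one_{\{x<0\}}+f^r\,\one_{\{x>0\}}.
\end{equation}
Kruzhkov's entropy condition \cite{Kr} governs each side of the interface
$\{x=0\}$, but it does not say which jumps may occur on the interface.
Different answers lead to different $L^1$-contractive semigroups
\cite{AMG,GNPT,BKT}. Andreianov, Karlsen and Risebro \cite{AKR} encode an
answer by a set $\G$ of pairs of states, the germ, and define $\G$-entropy
solutions. The core of their theory consists of three statements; the
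terminology is recalled in Sections \ref{sec:model} and \ref{sec:exist}.
\begin{itemize}
\item[(I)] For a definite germ, $\G$-entropy solutions satisfy the Kato
inequality, the $L^1$ contraction and the comparison principle. In particular,
they are unique \cite[Theorems 3.11 and 3.19]{AKR}.
\item[(II)] For an $L^1$-dissipative germ, the definition by interface traces
is equivalent to the definitions by global entropy inequalities
\cite[Proposition 3.17 and Theorem 3.18]{AKR}.
\item[(III)] For a complete maximal germ and locally Lipschitz fluxes on
$U=\R$, a solution exists for each bounded datum \cite[Theorem 6.4]{AKR}.
\end{itemize}
We prove (I) and (II) in their original generality, and (III) for continuous
fluxes on any $U$. No result of \cite{AKR} is used. The applications to
particular germs and to viscous approximations given there are not
revisited.

\subsection{The role of strong traces}

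Statements (I) and (II) follow quickly once solutions are known to have strong
one-sided traces. The analytic difficulty lies in that fact, which \cite{AKR}
imports from Panov \cite{Pa}. Strong traces were first obtained by Vasseur
\cite{Va} for non-degenerate fluxes, and then in \cite{KV,Pa} for general
ones. These proofs blow up the solution at a boundary point and apply a
compactness theorem, based on the kinetic formulation or on $H$-measures.
Later work on general germs, such as \cite{FIM}, still relies on \cite{Pa}.

There are also ways around traces. The arguments of Audusse and Perthame
\cite{AP}, Bachmann and Vovelle \cite{BV}, and Guerra and Shen \cite{GS} apply
to particular admissibility conditions. Andreianov \cite{An} uses integral
solutions, in the sense of nonlinear semigroup theory, to move the question to
the stationary problem $u+\mathfrak f(x,u)_x=g$. This route needs the
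stationary problem to be solvable and does not produce the traces that appear
in (II). Statement (I), by contrast, covers germs for which even Riemann
problems may have no solution.

\subsection{Counting on the level sets of a potential}

We prove the existence of traces directly. For a constant $k$, the
conservation law gives a Lipschitz function $\Psi$ with
$(\Psi_x,-\Psi_t)=(u-k,f(u)-f(k))$. The entropy--entropy flux pair of
$(u-k)^+$ is this same vector field multiplied by $\one_{\{u>k\}}$. Two things
follow. First, the entropy inequality can be multiplied by any function of
$\Psi$ without creating a new term. Second, the image under $\Psi$ of the
entropy flux through a line $x=\mathrm{const}$ has an integer-valued density.
Together they show that the weak trace of the entropy flux is an integer
multiple of the weak trace of $f(u)-f(k)$. A few lines of measure theory turn
this into strong convergence. There is no blow-up, kinetic formulation,
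compensated compactness or semigroup theory. The argument is specific to one
space dimension, whereas the theorems of \cite{Va,Pa} are not.

Decomposing a planar divergence equation along the level sets of a potential
is an idea we take from Alberti, Bianchini and Crippa \cite{ABC} and Bianchini
and Gusev \cite{BG}. Talamini \cite{Ta} has used such level sets inside a
blow-up proof of traces for $2\times2$ systems. We need none of their
structure theorems, only the change of variables formula on a line. Young
measures as boundary traces go back to Szepessy \cite{Sz}. The integrality
argument of Lemmas \ref{lem:int} and \ref{lem:meas} is, to our knowledge, new.

The passage from traces to (I) and (II) is that of \cite{AKR}, condensed into
one lemma. For (III) we keep from \cite{AKR} the Godunov flux at the interface
and the barriers, and from \cite{BGKT,BKT} the idea of a variation bound away
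from the interface. Monotone interface fluxes attached to germs are studied in
\cite{AC,FIM,Mo}. We leave time continuous, so that no CFL condition or
Lipschitz bound is needed, and a single cell inequality of Crandall--Majda
type \cite{CM} gives both compactness and admissibility.

\subsection{Outline of the paper}

Section \ref{sec:prelim} lists the classical tools, and Section
\ref{sec:traces} proves the trace theorem. Statements (I) and (II) are
Theorems \ref{th:uniq} and \ref{th:equiv} in Section \ref{sec:model}.
Statement (III) is contained in Theorem \ref{th:exist} in Section
\ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}

Write $\R_+=(0,\infty)$. For $f\in C(U;\R)$, set
\[
q(z,k)=\sign(z-k)\bigl(f(z)-f(k)\bigr),\qquad
q_+(z,k)=\one_{\{z>k\}}\bigl(f(z)-f(k)\bigr),
\]
and let $\Osc(f;z,z')$ be the oscillation of $f$ on the closed interval with
endpoints $z,z'$. These three functions are continuous, and $q$ is symmetric.
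According as $k$ lies between $z$ and $z'$ or not, one checks that
\begin{equation}\label{eq:qosc}
|q(z,k)-q(z',k)|\le 2\Osc(f;z,z').
\end{equation}

Let $J$ be an open half-line and $\Omega=\R_+\times J$. A function
$u\in L^\infty(\Omega;U)$ is an \emph{entropy solution} of $u_t+f(u)_x=0$ if
\begin{equation}\label{eq:ent}
|u-k|_t+q(u,k)_x\le0\quad\text{in }\cD'(\Omega),\qquad\text{for all }k\in U.
\end{equation}
Taking for $k$ the essential bounds of $u$ shows that $u$ is a weak solution.
Hence, if $f$ is extended continuously to $\R$, then
$((u-k)^+)_t+q_+(u,k)_x\le0$ for all $k\in\R$. Since all fields involved are
bounded, compactly supported Lipschitz test functions are allowed, by
mollification. We use the following classical facts.

\smallskip\noindent
(P1) \emph{Interior Kato inequality} \cite{Kr,KH}. Two entropy solutions
satisfy $|u-\hat u|_t+q(u,\hat u)_x\le0$ in $\cD'(\Omega)$. This is the
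doubling of variables, which requires only the continuity of $f$.

\smallskip\noindent
(P2) \emph{Initial data.} We say that $u$ \emph{takes the datum} $u_0$ if
$\frac1h\int_0^h\!\int_A|u-u_0|\to0$ as $h\downarrow0$, for bounded intervals
$A\subset J$. A cutoff in time then extends the weak formulation,
\eqref{eq:ent} and (P1) to test functions in $\cD([0,\infty)\times J)$, with
the usual initial terms. Conversely, suppose that \eqref{eq:ent} holds with
the initial term $|u_0-k|$. Testing with $\zeta(x)(1-t/h)^+$, where
$0\le\zeta\in\cD(J)$, gives
\[
\limsup_{h\downarrow0}\frac1h\int_0^h\!\!\int|u-k|\,\zeta\le\int|u_0-k|\,\zeta .
\]
Using a partition of unity to approximate $u_0$ locally by constants, we see
that $u$ takes the datum $u_0$.

\smallskip\noindent
(P3) \emph{Young measures} \cite{Ba}. Let $v_n:\R_+\to A$ be measurable, with
$A$ a compact interval. There are a subsequence and a measurable family
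$(\nu_t)$ of probability measures on $A$ such that
$\int_IH(t,v_n(t))\,dt\to\int_I\langle\nu_t,H(t,\cdot)\rangle\,dt$ for all
bounded intervals $I$ and all bounded Carath\'eodory functions $H$.

\smallskip\noindent
(P4) \emph{Change of variables on a line} \cite[Section 3.3]{EG}. If $P$ is
Lipschitz on a bounded interval $I$, $S\subset I$ is measurable, and $\phi$ is
bounded and continuous, then
\[
\int_S\phi(P(t))\,|P'(t)|\,dt=\int_\R\phi(y)\,\#\{t\in S:P(t)=y\}\,dy .
\]

\section{Strong traces}\label{sec:traces}

The following is the one-dimensional case of Panov's theorem \cite{Pa}, in the
form needed for \eqref{eq:CL}. The corresponding statement in $\{x<0\}$
follows by reflection.

\begin{theo}\label{th:trace}
Let $f\in C(U;\R)$, and let $u$ be an entropy solution of $u_t+f(u)_x=0$ in
$\R_+\times\R_+$. There is $a\in L^\infty(\R_+;U)$, called a trace of $u$, such
that
\begin{equation}\label{eq:trace}
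\esslim_{x\downarrow0}\int_0^T\Osc\bigl(f;u(t,x),a(t)\bigr)\,dt=0
\qquad\text{for all }T>0.
\end{equation}
\end{theo}

Extend $f$ continuously to $\R$. Since $u$ is a bounded weak solution, there
is a Lipschitz function $\Phi$ on the closed quadrant with $\Phi_x=u$ and
$\Phi_t=-f(u)$. Let $E$ be the set of $x\in(0,1)$ that are Lebesgue points of
$x\mapsto u(\cdot,x)\in L^1(0,T)$ for every $T$, and for which
$\Phi_t(\cdot,x)=-f(u(\cdot,x))$ a.e. This set has full measure in $(0,1)$.

Take a sequence $x_n\to0$ in $E$ along which $u(\cdot,x_n)$ generates a Young
measure $(\nu_t)$, and put
\[
s(t)=\langle\nu_t,f\rangle,\qquad
\theta_k(t)=\langle\nu_t,q_+(\cdot,k)\rangle .
\]

\begin{lem}\label{lem:int}
Fix $k\in\R$. The function $\theta_k$ does not depend on the sequence $(x_n)$,
and
\[
\frac{\theta_k(t)}{s(t)-f(k)}\in\Z
\qquad\text{for a.e.\ $t$ such that }s(t)\ne f(k).
\]
\end{lem}

\begin{proof}
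Set $\Psi=\Phi-kx+f(k)t$ and
\[
X=\bigl((u-k)^+,\,q_+(u,k)\bigr)=\one_{\{u>k\}}\,(\Psi_x,-\Psi_t).
\]
The entropy inequality says that $\mu=-\dv_{t,x}X$ is a nonnegative measure.
Fix $I=(t_0,t_1)$ with $0<t_0<t_1<\infty$. There are cutoff functions in the
open quadrant that increase to $1$ on $I\times(0,1)$ and have gradients
bounded in $L^1$. As $X$ is bounded, $\mu(I\times(0,1))$ is finite. Therefore
\[
e(x):=2\|u-k\|_\infty\,x+\mu\bigl(I\times(0,x)\bigr)\longrightarrow0
\qquad\text{as }x\downarrow0.
\]

\smallskip\noindent\underline{Step 1}.
For $\phi\in C^1(\R)$ with $|\phi|\le1$, and for $x\in E$, set
\[
M_\phi(x)=\int_I\phi(\Psi(t,x))\,q_+(u(t,x),k)\,dt .
\]
Since $X\cdot\nabla\Psi=0$ a.e., we have $\dv(\phi(\Psi)X)=-\phi(\Psi)\mu$.
Let $x'<x$ be in $E$. Test this identity with $\xi(t)\chi(\cdot)$, where $\xi$
and $\chi$ are trapezoidal cutoffs increasing to $\one_I$ and to
$\one_{(x',x)}$. Pass to the limit first in $\chi$ and then in $\xi$, noting
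that $\|\xi'\|_{L^1}=2$. The result is
\begin{equation}\label{eq:cauchy}
|M_\phi(x)-M_\phi(x')|\le e(x).
\end{equation}
With $\phi=1$ this gives $\int_I\theta_k=\lim_{E\ni x\to0}M_1(x)$ for every
$I$, which proves the first assertion.

Let $P=\Psi(\cdot,0)$ and $j=s-f(k)$. Since $\Psi(\cdot,x_n)\to P$ uniformly,
we have $P'=-j$. Taking $x'=x_n\to0$ in \eqref{eq:cauchy}, we obtain
\begin{equation}\label{eq:near}
\Bigl|M_\phi(x)-\int_I\phi(P)\,\theta_k\,dt\Bigr|\le e(x).
\end{equation}

\smallskip\noindent\underline{Step 2}.
Recall that $q_+(u,k)=-\one_{\{u>k\}}\Psi_t$. Apply (P4) to $\Psi(\cdot,x)$ on
each of the two sets $\{t\in I:u(t,x)>k,\ \pm\Psi_t(t,x)<0\}$, and subtract.
This gives
\[
M_\phi(x)=\int_\R\phi(y)\,N_x(y)\,dy,
\]
where $N_x\in L^1(\R)$ is independent of $\phi$ and \emph{takes integer
values}. On the other hand, by the chain rule,
$\int_I\phi(P)\,j\,dt=\pm\int_A\phi\,dy$, where $A$ is the interval between
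$P(t_0)$ and $P(t_1)$ and the sign is that of $P(t_0)-P(t_1)$. The length of
$A$ is $|\int_Ij|$. Thus, for any $\lambda\in\R$, \eqref{eq:near} yields
\[
\Bigl|\int_\R\phi\,\bigl(N_x\mp\lambda\one_A\bigr)\,dy\Bigr|
\le e(x)+\int_I|\theta_k-\lambda j|\,dt .
\]
The supremum of the left-hand side over $\phi$ is
$\|N_x\mp\lambda\one_A\|_{L^1}$, which is at least $|A|\dist(\lambda,\Z)$.
Letting $x\to0$, we find
\[
\dist(\lambda,\Z)\,\Bigl|\int_Ij\,dt\Bigr|\le\int_I|\theta_k-\lambda j|\,dt
\qquad\text{for all $I$ and all }\lambda\in\R .
\]
Let $t_0$ be a Lebesgue point of $j$ and $\theta_k$ with $j(t_0)\ne0$, and
choose $\lambda=\theta_k(t_0)/j(t_0)$. Dividing by $|I|$ and letting
$t_1\downarrow t_0$ gives $\dist(\lambda,\Z)=0$.
\end{proof}

\begin{lem}\label{lem:meas}
Let $\nu$ be a compactly supported probability measure on $\R$, and put
$s=\langle\nu,f\rangle$ and $\theta(k)=\langle\nu,q_+(\cdot,k)\rangle$. Suppose
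that $\theta(k)/(s-f(k))\in\Z$ for each rational $k$ with $f(k)\ne s$. Then
$f=s$ on the convex hull of the support of $\nu$.
\end{lem}

\begin{proof}
Let $(\alpha,\beta)$ be a component of the open set $\{f\ne s\}$. The function
$\theta/(s-f)$ is continuous there, so it equals a fixed integer $n$. This can
be written as
\begin{equation}\label{eq:H}
H(k):=\int_{(k,\infty)}(f-s)\,d\nu
=\bigl(s-f(k)\bigr)\bigl(n-\nu((k,\infty))\bigr),\qquad\alpha<k<\beta .
\end{equation}
The function $H$ tends to zero at both ends of $(\alpha,\beta)$. At a finite
end this is because $f(k)\to s$. At an infinite end it is because $\nu$ has
compact support and $\langle\nu,f-s\rangle=0$. Hence
$\int_{(\alpha,\beta)}(f-s)\,d\nu=0$. As $f-s$ has a strict sign on this
interval, $\nu((\alpha,\beta))=0$.

It follows that $H=0$ on $(\alpha,\beta)$, and \eqref{eq:H} gives
$\nu((k,\infty))=n$ there. So $n$ is $0$ or $1$, and $\nu$ is supported in
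$(-\infty,\alpha]$ or in $[\beta,\infty)$. In either case the convex hull of
the support misses $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trace}]
Let $a(t)\in U$ be the barycentre of $\nu_t$. By Lemma \ref{lem:int} for
rational $k$, and by Lemma \ref{lem:meas}, for a.e.\ $t$ the function $f$ is
constant on the convex hull of the support of $\nu_t$. Therefore (P3) gives
\[
\int_0^T\Osc\bigl(f;u(t,x_n),a(t)\bigr)\,dt\longrightarrow
\int_0^T\bigl\langle\nu_t,\Osc(f;\cdot,a(t))\bigr\rangle\,dt=0,
\]
and moreover $\theta_k(t)=q_+(a(t),k)$.

Any other sequence tending to $0$ in $E$ has a subsequence that produces, in
the same way, a function $a'$. Since $\theta_k$ is independent of the
sequence, for a.e.\ $t$ we have $q_+(a(t),k)=q_+(a'(t),k)$ for all rational
$k$. Taking $k$ between $a(t)$ and $a'(t)$ shows that $f$ is constant between
these two values. Thus $\Osc(f;\cdot,a(t))=\Osc(f;\cdot,a'(t))$, and
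\eqref{eq:trace} holds along all of $E$.
\end{proof}

\begin{rem}\label{rem:V}
The value $a(t)$ is determined up to moving it within an interval on which $f$
is constant. Such a move changes neither $f(a(t))$ nor $q(a(t),\cdot)$. Let $V$
be continuous and constant on each of these intervals. By compactness,
$|V(z)-V(z')|\le\eps+C_\eps\Osc(f;z,z')$ on bounded sets, so $V(u)$ has the
strong $L^1_\loc$ trace $V(a)$. This covers the singular mappings of
\cite[Theorem 2.1]{AKR}. If $f$ is constant on no interval, one may take
$V(z)=z$.
\end{rem}

\section{The model one-dimensional problem}\label{sec:model}

\subsection{Germs}

Let $q^{l,r}$ be the entropy fluxes of $f^{l,r}$, and let
$\mathfrak q=q^l\one_{\{x<0\}}+q^r\one_{\{x>0\}}$. We identify a pair
$c=(c^l,c^r)\in U^2$ with the function
$c^l\one_{\{x<0\}}+c^r\one_{\{x>0\}}$. For two pairs, set
\[
D(p,c)=q^l(p^l,c^l)-q^r(p^r,c^r).
\]

\begin{defi}[\cite{AKR}]
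A \emph{germ} is a set $\G$ of pairs satisfying the Rankine--Hugoniot relation
$f^l(c^l)=f^r(c^r)$. It is \emph{$L^1$-dissipative}, or $L^1D$, if $D\ge0$ on
$\G\times\G$. Its \emph{dual} $\G^*$ consists of the pairs $p$ that satisfy
the Rankine--Hugoniot relation and $D(p,c)\ge0$ for all $c\in\G$. An $L^1D$
germ is \emph{maximal} if no larger germ is $L^1D$. It is \emph{definite} if
it lies in exactly one maximal $L^1D$ germ.
\end{defi}

\begin{lem}\label{lem:def}
An $L^1D$ germ $\G$ is definite if and only if $\G^*$ is $L^1D$. In that case
$\G^*$ is its maximal extension.
\end{lem}

\begin{proof}
Every $L^1D$ germ containing $\G$ lies in $\G^*$. So if $\G^*$ is $L^1D$, it
is the only maximal extension. Conversely, for each $p\in\G^*$ the germ
$\G\cup\{p\}$ is $L^1D$, and by Zorn's lemma it lies in a maximal one. If $\G$
has only one maximal extension, that extension therefore contains $\G^*$.
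\end{proof}

\subsection{$\G$-entropy solutions and their uniqueness}

\begin{defi}[{\cite[Definition 3.8]{AKR}}]\label{def:sol}
Let $\G$ be an $L^1D$ germ and $u_0\in L^\infty(\R;U)$. We call
$u\in L^\infty(\R_+\times\R;U)$ a \emph{$\G$-entropy solution} of
\eqref{eq:CL} if
\begin{itemize}
\item[(i)] $u$ is an entropy solution with flux $f^l$ in $\{x<0\}$ and with
flux $f^r$ in $\{x>0\}$, and takes the datum $u_0$ on both sides;
\item[(ii)] the pair $p(t)$ of its left and right traces lies in $\G^*$ for
a.e.\ $t>0$.
\end{itemize}
\end{defi}

Under (i), the traces exist by Theorem \ref{th:trace}. By Remark \ref{rem:V},
condition (ii) does not depend on their choice. In \cite{AKR} it is written in
terms of singular mappings, whose purpose is to remove this same ambiguity.

For functions $u,\hat u$ with data $u_0,\hat u_0$, and for
$\xi\in\cD([0,\infty)\times\R)$, set
\[
\cK(u,\hat u;\xi)=\iint\bigl\{|u-\hat u|\,\xi_t+\mathfrak q(x,u,\hat u)\,\xi_x\bigr\}
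+\int_\R|u_0-\hat u_0|\,\xi(0,\cdot).
\]
The \emph{Kato inequality} is the statement that $\cK(u,\hat u;\xi)\ge0$ for
all $\xi\ge0$. Any pair $c\in U^2$ satisfies (i), with datum $c$ and traces
$c$, so it may play the role of $\hat u$ below.

\begin{lem}\label{lem:glue}
Let $u,\hat u$ satisfy {\rm(i)}, and let $p,\hat p$ be their pairs of traces.
Then
\begin{equation}\label{eq:glue}
\cK(u,\hat u;\xi)\ge\int_{\R_+}D(p(t),\hat p(t))\,\xi(t,0)\,dt
\qquad\text{for all }\xi\ge0,
\end{equation}
and the Kato inequality holds if and only if $D(p,\hat p)\ge0$ a.e. Moreover,
$u$ is a weak solution of \eqref{eq:CL} if and only if $f^l(p^l)=f^r(p^r)$ a.e.
\end{lem}

\begin{proof}
Let $\omega_h(x)=\omega(x/h)$, where $\omega\in\cD(\R)$, $0\le\omega\le1$ and
$\omega=1$ near $0$. By (P1) and (P2), $\cK(u,\hat u;\xi(1-\omega_h))\ge0$.
The function $\omega_h'$ concentrates at $0$ and is bounded in $L^1$. Its
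integral is $1$ over $\{x<0\}$ and $-1$ over $\{x>0\}$. Hence
\eqref{eq:qosc} and \eqref{eq:trace} give
\[
\lim_{h\downarrow0}\cK(u,\hat u;\xi\omega_h)
=\int_{\R_+}D(p,\hat p)\,\xi(t,0)\,dt .
\]
Adding the two parts proves \eqref{eq:glue}. The same limit shows that the
Kato inequality forces $D(p,\hat p)\ge0$. When the weak formulation is split
in this way, the first part vanishes and the second tends to
$\int(f^l(p^l)-f^r(p^r))\,\xi(t,0)\,dt$.
\end{proof}

\begin{theo}\label{th:uniq}
Let $\G$ be a definite germ. Any two $\G$-entropy solutions $u,\hat u$ satisfy
the Kato inequality, and for a.e.\ $t>0$,
\begin{equation}\label{eq:contr}
\int_\R(u-\hat u)^+(t)\le\int_\R(u_0-\hat u_0)^+,\qquad
\int_\R|u-\hat u|(t)\le\int_\R|u_0-\hat u_0| .
\end{equation}
In particular, \eqref{eq:CL} has at most one $\G$-entropy solution. If an
$L^1D$ germ $\G$ is not definite, the Kato inequality fails for some pair of
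$\G$-entropy solutions.
\end{theo}

\begin{proof}
By Lemma \ref{lem:def}, $D(p,\hat p)\ge0$ a.e., so Lemma \ref{lem:glue} gives
the Kato inequality. It also shows that $u$ and $\hat u$ are weak solutions.
Adding the weak formulation for $u-\hat u$ and dividing by $2$, we obtain the
Kato inequality with $(u-\hat u)^+$ and $q_+^{l,r}$ in place of $|u-\hat u|$
and $q^{l,r}$.

Fix a compact subinterval of $U$ containing the values of $u$ and $\hat u$.
For each $\eps>0$, uniform continuity provides $L_\eps$ such that
$|q_+^{l,r}(z,z')|\le\eps+L_\eps(z-z')^+$ on this interval. For $R,T>0$, the
function
\[
\chi(t,x)=\min\bigl\{1,\,(R+1+L_\eps(T-t)-|x|)^+\bigr\},\qquad 0\le t\le T,
\]
satisfies $\chi_t=-L_\eps|\chi_x|$ and $\int_\R|\chi_x|\,dx=2$. Testing with
$\chi$ times a cutoff in time yields, for a.e.\ $t<T$,
\begin{equation}\label{eq:local}
\int_{|x|<R}(u-\hat u)^+(t)\le
\int_{|x|<R+1+L_\eps T}(u_0-\hat u_0)^++2\eps T .
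\end{equation}
Let $R\to\infty$ and then $\eps\to0$ to obtain the first inequality in
\eqref{eq:contr}. The second follows by exchanging $u$ and $\hat u$ and adding.

If $\G$ is not definite, Lemma \ref{lem:def} provides $p,\hat p\in\G^*$ with
$D(p,\hat p)<0$. These are stationary $\G$-entropy solutions, and they violate
the Kato inequality by Lemma \ref{lem:glue}.
\end{proof}

\subsection{Global entropy inequalities}

Following \cite{AKR}, define for $c\in U^2$
\[
R_\G(c)=2\inf_{b\in\G}\bigl(\Osc(f^l;c^l,b^l)+\Osc(f^r;c^r,b^r)\bigr),
\]
with the conventions $\inf\emptyset=\infty$ and $\infty\cdot0=0$. Condition
(b) below is \cite[Definition 3.15]{AKR}.\footnote{The initial term is printed
there, in the arXiv version, with the opposite sign. We use the sign that
agrees with the Kato inequality of the same paper.}

\begin{theo}\label{th:equiv}
Let $\G$ be an $L^1D$ germ and $u\in L^\infty(\R_+\times\R;U)$. The following
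are equivalent.
\begin{itemize}
\item[(a)] $u$ is a $\G$-entropy solution of \eqref{eq:CL}.
\item[(b)] $u$ is a weak solution of \eqref{eq:CL}, and
$\cK(u,c;\xi)+R_\G(c)\int_{\R_+}\xi(t,0)\,dt\ge0$ for all $c\in U^2$ and all
$\xi\ge0$.
\item[(c)] $u$ is a weak solution of \eqref{eq:CL}, and $\cK(u,c;\xi)\ge0$ for
$\xi\ge0$ in the following two cases: $c\in\G$; or $c^l=c^r$ and $\xi$
vanishes near $\{x=0\}$.
\end{itemize}
\end{theo}

\begin{proof}
Assume (a). Since $D(p(t),b)\ge0$ for all $b\in\G$, \eqref{eq:qosc} gives
$D(p(t),c)\ge-R_\G(c)$. Thus (b) follows from Lemma \ref{lem:glue}. Next, (b)
implies (c) because $R_\G=0$ on $\G$.

Assume (c). The second case, together with (P2), gives (i). By Lemma
\ref{lem:glue}, for a.e.\ $t$ the pair $p(t)$ satisfies the Rankine--Hugoniot
relation, and $D(p(t),c)\ge0$ for all $c$ in a countable dense subset of $\G$.
As $D$ is continuous, $p(t)\in\G^*$.
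\end{proof}

\section{Existence for complete germs}\label{sec:exist}

\subsection{The flux at the interface}

The Godunov flux of $f\in C(U;\R)$ is
\[
g(a,b)=\min_{[a,b]}f\quad\text{if }a\le b,\qquad
g(a,b)=\max_{[b,a]}f\quad\text{if }a\ge b .
\]
It is nondecreasing in $a$ and nonincreasing in $b$, and $g(a,a)=f(a)$.
Changing one argument from $z$ to $z'$ changes $g$ by at most $\Osc(f;z,z')$.

A germ is \emph{complete} \cite[Definition 3.22]{AKR} if for every
$(a,b)\in U^2$ it contains a pair $c$ with the following property: the
Riemann fan for $f^l$ from $a$ to $c^l$ has only nonpositive speeds, and the
fan for $f^r$ from $c^r$ to $b$ has only nonnegative speeds. The speeds in a
fan are the slopes of the lower convex envelope of the flux between the two
states when the left state is the smaller one, and of the upper concave
envelope otherwise \cite{HR}. With $g^{l,r}$ the Godunov fluxes of $f^{l,r}$,
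the property therefore reads
\begin{equation}\label{eq:complete}
g^l(a,c^l)=f^l(c^l)=f^r(c^r)=g^r(c^r,b).
\end{equation}
We then call $c$ an \emph{intermediate pair} for $(a,b)$.

\begin{theo}\label{th:exist}
Let $f^{l,r}\in C(U;\R)$, and let $\G$ be a definite germ such that $\G^*$ is
complete; for instance, let $\G$ be a complete maximal $L^1D$ germ. Then
\eqref{eq:CL} has a unique $\G$-entropy solution for each
$u_0\in L^\infty(\R;U)$.
\end{theo}

We keep these hypotheses for the rest of the section, and take intermediate
pairs in $\G^*$.

\begin{lem}\label{lem:F}
The common value $F(a,b)$ in \eqref{eq:complete} does not depend on the
intermediate pair. The function $F$ is continuous, nondecreasing in $a$ and
nonincreasing in $b$, and $F(c^l,c^r)=f^l(c^l)$ for $c\in\G^*$.
\end{lem}

\begin{proof}
Let $c,\hat c$ be intermediate pairs for $(a,b),(\hat a,\hat b)$, with values
$s>\hat s$. Since
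\[
0\le D(c,\hat c)=(s-\hat s)\bigl(\sign(c^l-\hat c^l)-\sign(c^r-\hat c^r)\bigr),
\]
we have $c^l\ge\hat c^l$ or $c^r\le\hat c^r$. Accordingly,
\[
s-\hat s\le g^l(a,\hat c^l)-g^l(\hat a,\hat c^l)
\qquad\text{or}\qquad
s-\hat s\le g^r(\hat c^r,b)-g^r(\hat c^r,\hat b).
\]
So either $a>\hat a$ and $s-\hat s\le\Osc(f^l;a,\hat a)$, or $b<\hat b$ and
$s-\hat s\le\Osc(f^r;b,\hat b)$. This shows at once that $F$ is well defined,
monotone and continuous. Finally, each $c\in\G^*$ is an intermediate pair for
itself.
\end{proof}

\subsection{Approximation by the method of lines}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Uniqueness is Theorem \ref{th:uniq}. Choose $m,M\in U$ with $m\le u_0\le M$.
Until the last step, assume that $u_0$ is a step function with finitely many
jumps. For a $U$-valued sequence $v=(v_j)_{j\in\Z}$, set
\[
\Gamma_j[v]=
\begin{cases}
g^l(v_{j-1},v_j),&j<0,\\
F(v_{-1},v_0),&j=0,\\
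g^r(v_{j-1},v_j),&j>0.
\end{cases}
\]
Each $\Gamma_j$ is continuous, nondecreasing in $v_{j-1}$ and nonincreasing in
$v_j$. We view a pair $c$ as the sequence equal to $c^l$ for $j<0$ and to
$c^r$ for $j\ge0$.

\smallskip\noindent\underline{Step 1} (the scheme).
Let $C$ be an intermediate pair for $(M,M)$, and put
$B^{l,r}=\max\{M,C^{l,r}\}$. Each $B^{l,r}$ equals $M$ or $C^{l,r}$, so $C$ is
also an intermediate pair for $B$. Hence
\[
f^l(B^l)\le g^l(B^l,C^l)=F(B^l,B^r)=g^r(C^r,B^r)\le f^r(B^r),
\]
that is, $\Gamma_j[B]$ is nondecreasing in $j$. In the same way we find a pair
$b\le m$ for which $\Gamma_j[b]$ is nonincreasing in $j$.

Let $h=1/n$ and $N=n^2$. Put $u_j(0)=u_0(jh+)$, keep $u_j$ constant in time
for $|j|\ge N$, and consider the finite system
\begin{equation}\label{eq:ode}
h\,\dot u_j=\Gamma_j[u]-\Gamma_{j+1}[u],\qquad |j|<N .
\end{equation}
On the right-hand side, first replace each $u_i$ by its projection onto
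$[b_i,B_i]$. The vector field is then bounded and continuous, so Peano's
theorem gives a global $C^1$ solution. Whenever $u_j\ge B_j$, monotonicity
gives $h\dot u_j\le\Gamma_j[B]-\Gamma_{j+1}[B]\le0$. Likewise $\dot u_j\ge0$
whenever $u_j\le b_j$. Thus $b_j\le u_j\le B_j$ for all times, and
\eqref{eq:ode} holds without the projections.

\smallskip\noindent\underline{Step 2} (the cell inequality).
For another $C^1$ family $v_j(t)\in U$, set
\[
\sigma_j=\sign(u_j-v_j),\qquad
\Delta_j=\Gamma_j[u]-\Gamma_j[v],\qquad
Q_j=\sigma_{j-1}\Delta_j .
\]
If $\sigma_{j-1}>\sigma_j$, then $u_{j-1}\ge v_{j-1}$ and $u_j\le v_j$, so
$\Delta_j\ge0$. The case $\sigma_{j-1}<\sigma_j$ is symmetric. Hence
$\sigma_j\Delta_j\le Q_j$ for all $j$. Consequently, if both $u$ and $v$
satisfy the $j$-th equation of \eqref{eq:ode}, then
\begin{equation}\label{eq:cell}
h\,\frac d{dt}|u_j-v_j|=\sigma_j(\Delta_j-\Delta_{j+1})\le Q_j-Q_{j+1}
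\qquad\text{for a.e.\ }t .
\end{equation}

\smallskip\noindent\underline{Step 3} (compactness).
First take $v=u(\cdot+\tau)$ and sum \eqref{eq:cell} over $|j|<N$. Since
$\sigma_{\pm N}=0$, we have $Q_{-N+1}=0$ and $Q_N\ge0$. So
$\sum_j|u_j(t+\tau)-u_j(t)|$ is nonincreasing in $t$. Dividing by $\tau$ and
letting $\tau\downarrow0$ gives
\begin{equation}\label{eq:time}
h\sum_j|\dot u_j(t)|=\sum_{|j|<N}\bigl|\Gamma_{j+1}[u(t)]-\Gamma_j[u(t)]\bigr|
\le h\sum_j|\dot u_j(0)|\le C_0 .
\end{equation}
The constant $C_0$ is independent of $h$, because at $t=0$ only the cells
adjacent to the interface or to a jump of $u_0$ contribute.

Next take $v_j=u_{j+1}$. For $j\notin\{-1,0\}$ we have
$\Gamma_j[v]=\Gamma_{j+1}[u]$. Thus $v$ satisfies \eqref{eq:ode} for
$2<|j|<N-1$, and $|Q_j|\le|\Gamma_{j+1}[u]-\Gamma_j[u]|$ there. Let
$0\le\zeta\in\cD(\R\setminus\{0\})$. For small $h$, multiply \eqref{eq:cell}
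by $\zeta(jh)/h$, sum by parts and use \eqref{eq:time}:
\[
\frac d{dt}\sum_j\zeta(jh)\,|u_{j+1}-u_j|
\le\|\zeta'\|_\infty\sum_{2<|j|<N-1}|Q_j|\le C_0\|\zeta'\|_\infty .
\]
At $t=0$ the sum on the left is at most $\|\zeta\|_\infty$ times the variation
of $u_0$.

Define $u^h(t,x)=u_j(t)$ for $jh\le x<(j+1)h$. We have shown that $(u^h)$ is
bounded in $L^\infty$ and in $BV_\loc(\R_+\times(\R\setminus\{0\}))$. Along a
subsequence, $u^h(t,x)$ and $u^h(t,x-h)$ therefore converge a.e.\ to the same
function, which we denote by $u(t,x)$. It satisfies $b\le u\le B$.

\smallskip\noindent\underline{Step 4} (admissibility).
Finally take $v=c$, a pair. If $c\in\G$, then $v$ satisfies all the equations
\eqref{eq:ode}, by Lemma \ref{lem:F}. If $c^l=c^r$, it satisfies those with
$j\notin\{-1,0\}$. Regard the numerical fluxes $\Gamma_j$ and $Q_j$ as
piecewise constant functions of $x$, in the same way as $u^h$. They are
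uniformly bounded, and they converge a.e.\ to $\mathfrak f(x,u)$ and
$\mathfrak q(x,u,c)$. Indeed, the factor $\sigma_{j-1}$ converges where
$u\ne c$, while the factor $\Delta_j$ tends to zero where $u=c$. Multiply
\eqref{eq:ode} and \eqref{eq:cell} by $\xi(t,jh)$, sum and integrate by parts,
and let $h\to0$. By dominated convergence, $u$ satisfies condition (c) of
Theorem \ref{th:equiv}.

\smallskip\noindent\underline{Step 5} (general data).
Approximate $u_0$ in $L^1_\loc(\R)$ by step functions with values in $[m,M]$.
The corresponding solutions all lie between the same $b$ and $B$, so
\eqref{eq:local} applies to any two of them with the same $L_\eps$. They
therefore form a Cauchy sequence in $L^1_\loc([0,\infty)\times\R)$. Condition
(c) of Theorem \ref{th:equiv} passes to the limit.
\end{proof}

\end{document}
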